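\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bits}{\{0,1\}}

\title{Annotations for Massively Parallel Computations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{annotated data stream} model, a verifier with little memory reads a large input once and checks a single message from an untrusted prover. The prover can always replay the whole computation, but then his message is at least as long as the input. Schemes in which both the message and the memory are polynomially smaller than the input have mostly been found one problem at a time, by exploiting algebraic structure in the answer.

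We give a general-purpose scheme. For every $\varepsilon>0$, every deterministic constant-round MapReduce (MPC) computation with total memory $N$ and memory $S$ per machine can be verified with annotation $O(N^{1-\delta})$ and space $O(SN^{\varepsilon})$, for some $\delta>0$. The machines may compute arbitrary functions. The verifier keeps one linear sketch, and the computation may be chosen after the stream has ended. When the machines are small and efficient, both parties can run in polynomial time. The main step is a depth reduction: given $O(N^{1-\delta})$ bits of advice, every intermediate value of the computation depends on a small, fixed set of input bits.

We apply this to problems raised by Chakrabarti, Cormode, Goyal and Thaler. Matrix-vector products with $m$ nonzero entries can be verified with annotation $O(m^{1-\delta})$ and space $O(m^{\varepsilon})$. Connectivity and bipartiteness of graphs with $m$ edges can be decided with annotation $m/2^{\Omega((\log m)^{1/3})}$ and space $O(m^{\varepsilon})$, which for sparse graphs is less than one bit per vertex. The Merlin--Arthur communication complexity of both graph problems, on arbitrary $n$-vertex graphs, is $O(n^{1-\delta})$.
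\end{abstract}

\section{Introduction}

A client uploads a large data set to a cloud provider and keeps a short summary. Later she asks the provider to run a job that sorts the records, joins them, aggregates them, and applies functions of her choosing along the way. The provider returns an answer and a proof. Can the summary and the proof both be much smaller than the data?

The \emph{annotated data stream} model of Chakrabarti, Cormode, McGregor and Thaler~\cite{CCMT} poses this question without interaction and without cryptographic assumptions. Its most efficient algorithms, or \emph{schemes}, write the answer as a sum of low-degree polynomials and check the sum as in the protocol of Aaronson and Wigderson~\cite{AW}. This works well when the verifier knows which parts of the input will be combined with which.

Sparse inputs already cause difficulty. Chakrabarti, Cormode, Goyal and Thaler~\cite{CCGT} obtained costs sublinear in the sparsity for point queries, disjointness and frequency moments. They asked for schemes that exploit sparsity in matrix-vector multiplication, and through it in disconnectedness and bipartiteness. In these problems the input itself determines how the data must be rearranged. The usual remedy is for the prover to send the rearranged data and for the verifier to compare fingerprints. A single use of this remedy makes the annotation linear.

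We show that rearrangements can be verified with polynomially less annotation than it takes to write them down, even when they alternate with arbitrary local computation. This gives sublinear schemes for every computation that takes a constant number of parallel rounds in near-linear total memory.

\subsection{Related Work}

Annotated streams were studied further in~\cite{CMT,CCGT,Tha,CGT,GS}. The connectivity schemes in this literature use $\Omega(n)$ bits of annotation or of space, however sparse the graph is; see the account of Ghosh and Shah~\cite{GS}. General-purpose verification is known when the parties may \emph{interact}. Cormode, Thaler and Yi~\cite{CTY} showed that the protocol of Goldwasser, Kalai and Rothblum~\cite{GKR} works with a streaming verifier.

The closest non-interactive result is due to Williams and Xi~\cite{WX}. For superpolynomial $T$, they verify computations of time $T$ and space $T^{o(1)}$ in Merlin--Arthur time $T^{3/4+o(1)}$. Their verifier has random access to the input, and the computation must have small configurations. Our verifier makes one pass, and our configurations are as large as the input. Section~\ref{sec:poly} uses an idea from their work: the verifier tests an encoded transcript that she mostly computes herself, with a short supplement from the prover.

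Our depth reduction has the form of Valiant's~\cite{Val}. He showed that in a circuit of size $O(N)$ and depth $O(\log N)$, revealing $O(N/\log\log N)$ wires makes each output depend on $N^{\varepsilon}$ inputs. We reveal linear combinations of wires instead. Pudl\'ak, R\"odl and Sgall~\cite{PRS} found that coding of this kind saves a nearly logarithmic factor for a single permutation. Trading redundant storage for a shorter broadcast is also the principle behind coded caching~\cite{MN} and coded MapReduce~\cite{LMYA}. Our rank estimate, Lemma~\ref{lem:transpose}, is an instance of the argument of Croot, Lev and Pach~\cite{CLP}, used as in the non-rigidity theorems of~\cite{AlW,DE,Alm}. Our contribution is to carry this estimate through many nonlinear rounds and turn it into a proof system.

\subsection{Overview of Results and Techniques}

A $(c_a,c_v)$-scheme uses $O(c_a)$ bits of annotation and $O(c_v)$ bits of space. Section~\ref{sec:models} defines \emph{networks}. These act on $N$ bits in $R$ stages, and each stage applies arbitrary functions to disjoint blocks of at most $B$ bits.

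\medskip
\textbf{Sections~\ref{sec:reduction} and~\ref{sec:scheme}} contain the main result. For every $\varepsilon>0$ there is a $c>0$ such that every network with $R\le\log N$ stages has an online
\[
 \bigl(R\,N^{1-c/R^2},\; B\,N^{\varepsilon}\bigr)\text{-scheme}.
\]
There are three steps.
\begin{enumerate}
\item Index the rows and columns of a matrix by bit strings. Up to a linear map of polynomially deficient rank, each row of the transpose depends only on rows of the original that are nearby in Hamming distance. The prover sends the low-rank part.
\item Any network can be rewritten as transpositions alternating with arbitrary operations inside rows. An operation inside a row moves no information between rows. The distances therefore add, and after all the stages each row still depends only on a small Hamming ball of input rows.
\item The correctness of the prover's message is now a conjunction of local constraints on fixed positions, which one sum-check verifies.
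\end{enumerate}

\textbf{Section~\ref{sec:poly}} makes both parties run in polynomial time when the gates have small circuits. It applies the depth reduction a second time, to the computation of a locally testable encoding.

\medskip
\textbf{Section~\ref{sec:graphs}} treats connectivity and bipartiteness, first in the streaming model and then in two-way Merlin--Arthur communication.

\section{Models, Notation, and Terminology}\label{sec:models}

\subsection{Data Stream and Communication Models}

We use the models of~\cite{CCGT}. A scheme for a function $F$ has a prover $P$ and a randomized streaming verifier $V$, whose coins $P$ does not see. After reading the stream $x$ and the annotation, $V$ outputs a value or rejects. For every annotation, she may output a wrong value with probability at most $1/3$. Our schemes have \emph{perfect completeness}: with the honest annotation she always outputs $F(x)$. All annotation follows the stream, so our schemes are \emph{online}.

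In a Merlin--Arthur (MA) communication protocol, Merlin sees the inputs of Alice and Bob and sends them a message. They then run a randomized protocol, with the same correctness requirements. The protocol is \emph{online} if this second phase is a single message from Alice to Bob.

A bound on the stream length is known in advance, and we regard the padded stream as a bit string. Values of $F$ have logarithmic length. The verifier's program, including the description of the computation being checked, is read-only and is not charged to her space. Running time is unrestricted except where stated. Logarithms are binary, inputs are sufficiently long, and hidden constants may depend on the fixed parameters $\varepsilon,\gamma,\eta$.

\subsection{Networks}

\begin{definition}
An \emph{$(N,B,R)$-network} transforms a string of $N$ bits in $R$ stages. Each stage has a fixed partition of the positions into blocks of size at most $B$. It replaces the contents of each block by a function of those contents, called a \emph{gate}. The network \emph{accepts} if the first bit is $1$ at the end.

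The initial string consists of the input $x$, then a \emph{hint} of $h$ bits, then zeros. The hint begins with a claimed value. The network \emph{certifies} $F$ if, for every $x$, it accepts some hint claiming $F(x)$ and no hint claiming another value.
\end{definition}

Every permutation is a product of two involutions, so a fixed permutation of the positions takes two stages. The following operations are standard in parallel computation~\cite{GSZ}. Circuit size includes the input gates, so it bounds the block size.

\begin{lemma}\label{lem:tools}
Fix $\gamma>0$. On $m$ records of $O(\log m)$ bits, each of the following can be performed on $O(m\log m)$ positions in $O(1)$ stages, using gates of circuit size at most $m^{\gamma}$:
\begin{enumerate}
\item sorting;
\item computing all prefixes under a polynomial-time associative operation;
\item computing the sum or minimum of the records with each key;
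\item answering $m$ lookups in a table of at most $m$ key-value pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Leighton's columnsort~\cite{Lei} sorts $m$ records by fixed permutations and four rounds of sorting disjoint fixed sets of $O(m^{2/3})$ records. A constant number of levels of recursion reduces the set size to any fixed power of $m$. Prefixes take one pass up and one pass down a tree whose fan-in is a small power of $m$. For the last two operations, sort by key with table entries first, and compute prefixes or suffixes that restart at each new key. Then sort the records back to their original places.
\end{proof}

\subsection{Relationship Between Networks and MPC}\label{sec:mpc}

In the MapReduce or MPC model~\cite{KSV,GSZ,BKS}, the input is divided among $N/S$ machines with $S$ bits each. In a round, each machine computes an arbitrary function of its memory and sends messages to machines of its choice, possibly including itself. Each machine sends and receives at most $S$ bits.

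The destinations may depend on the data, but a network can simulate the round. Write each outgoing bit as a record carrying its destination, source and serial number, and give unused slots the destination $\infty$. Add $S$ dummy records for each machine. Sort by destination, with dummies last, and use a prefix computation to mark the first $S$ records for each machine. Sorting the marked records to the front, in order, places every inbox at a fixed location. Hence, for any fixed $\gamma>0$, an $R$-round deterministic MPC computation is simulated by an
\[
 \bigl(O(N\log N),\; O((S+N^{\gamma})\log N),\; O(R)\bigr)\text{-network}.
\]

\section{A Depth Reduction for Networks}\label{sec:reduction}

\subsection{One Transposition}

\begin{lemma}\label{lem:transpose}
Let $q=2^b$, and let $\tau$ be the transposition map on $q\times q$ matrices over $\F_2$, with rows and columns indexed by $\bits^b$. For every integer $r\ge0$ there are linear maps $L$ and $E$ with $\tau=L+E$ such that:
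\begin{enumerate}
\item row $u$ of $L(X)$ depends only on the rows of $X$ within Hamming distance $r$ of $u$;
\item $E$ has rank at most $2q^2e^{-(r+1)^2/b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the space of matrices with $(\F_2^{2\times2})^{\otimes b}$. Let $\tau_i$ exchange the $i$th bit of the row index with the $i$th bit of the column index. Put $\nu_i=\tau_i+1$ and $\nu_A=\prod_{i\in A}\nu_i$. These maps commute, and
\[
 \tau=\prod_{i=1}^b(1+\nu_i)=\sum_{|A|\le r}\nu_A+\sum_{|A|>r}\nu_A .
\]
Call the two sums $L$ and $E$. The map $L$ is a sum of products of at most $r$ of the $\tau_i$. Each such product changes at most $r$ bits of the row index, which proves the first claim.

Give the basis vectors $e_{00},\ e_{11},\ e_{01},\ e_{01}+e_{10}$ of $\F_2^{2\times2}$ the grades $0,0,-1,+1$. On its own factor, $\nu_i$ sends the third vector to the fourth and annihilates the other three. Grade the product basis by adding grades. Then $\nu_A$ sends each basis vector to zero or to a basis vector whose grade is larger by $2|A|$. So $E$ maps every basis vector of grade at least $-r$ into the span of those of grade at least $r+2$. Its rank is therefore at most the number of basis vectors whose grade has absolute value at least $r+1$.

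The grade of a uniformly random basis vector is distributed as $\mathrm{Bin}(2b,1/2)-b$. Hoeffding's inequality gives the second claim.
\end{proof}

\subsection{Many Transpositions}

Consider $M=2^k$ machines, indexed by $\F_2^k$, each holding $B'$ bits. Suppose that $b\le k$ and that $q=2^b$ divides $B'$. Write a position as $(u,z,i)$, where $u$ is the machine, $z\in\bits^b$ and $i\in[B'/q]$.

For a set $I$ of $b$ coordinates of $u$, the \emph{$I$-exchange} permutes the positions by swapping $u_I$ with $z$. An \emph{$I$-group} is a set of $q$ machines whose indices agree outside $I$. In each group, the exchange transposes $B'/q$ matrices of size $q\times q$, whose rows belong to the machines of the group. A \emph{local step} applies an arbitrary function to the contents of each machine.

An \emph{exchange program} of length $T$ consists of $T$ exchanges, using sets $I_1,\dots,I_T$, with local steps before, between and after them. Let $X^t$ be the memory after $t$ exchanges and the local step that follows.

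\begin{lemma}\label{lem:rebuild}
Fix an exchange program and an integer $r\ge0$. To each initial memory $x$ one can associate advice $a(x)$ of at most $2TMB'e^{-(r+1)^2/b}$ bits. The advice has one \emph{piece} for each $t\in[T]$ and each $I_t$-group. This piece has at most $qB'$ bits and is a fixed linear function $\Lambda$ of the contents of the group in $X^{t-1}$.

Moreover, for every $x$ and every string $a$ of the same length as $a(x)$, there are \emph{reconstructions} $\widehat X^0,\dots,\widehat X^T$ with the following properties.
\begin{enumerate}
\item If $a$ agrees with $a(x)$ on the first $t$ exchanges, then $\widehat X^t=X^t$.
\item The contents of machine $u$ in $\widehat X^t$ depend only on the initial contents of the machines within distance $tr$ of $u$, and on the pieces of $a$ for groups containing those machines.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:transpose} to each matrix in a group. The exchange then acts on the group as $L+\Gamma\Lambda$, where $\Gamma\Lambda$ is a rank factorization of the remainder. The output of $\Lambda$ has at most $qB'\min\{1,2e^{-(r+1)^2/b}\}$ bits, and each exchange has $M/q$ groups. This gives the length bounds.

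Put $\widehat X^0=X^0$. To obtain $\widehat X^t$, replace the contents $Y$ of each $I_t$-group in $\widehat X^{t-1}$ by $LY+\Gamma p$, where $p$ is the piece of $a$ for that exchange and group. Then perform the local step. If $p=\Lambda Y$, this is the true exchange, so the first property follows by induction.

The new contents of machine $u$ depend only on $p$ and on the previous contents of machines within distance $r$ of $u$. The local step, whatever it computes, adds no dependence on other machines. Induction and the triangle inequality give the second property.
\end{proof}

\subsection{General Networks}

We route permutations by the classical method of Bene\v{s}~\cite{Ben}.

\begin{lemma}\label{lem:route}
Every permutation of the $MB'$ positions is computed by an exchange program of length at most $4\lceil k/b\rceil$ whose sequence of sets $I_t$ depends only on $k$ and $b$.
\end{lemma}

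\begin{proof}
Every permutation of a product set $A\times U$ is a composition of three permutations, of which the first and last change only the $A$ coordinate and the middle one changes only the $U$ coordinate. To see this, form a bipartite multigraph on two copies of $U$, with an edge from the source to the destination of each element. It is $|A|$-regular, so it has a proper edge coloring with colors in $A$. Change the $A$ coordinate of each element to its color, then correct its $U$ coordinate, and then correct its $A$ coordinate.

Take $A$ to be the addresses within a machine and $U$ the set of machines. The first and last permutations are local steps. Split the $k$ coordinates of $U$ into $d=\lceil k/b\rceil$ sets of size at most $b$. Applying the same fact recursively writes the middle permutation as $2d-1$ permutations, which change only the coordinates in sets $1,2,\dots,d,\dots,2,1$ respectively. Enlarge each set to a set $I$ of size exactly $b$. A permutation that changes only $u_I$ is an $I$-exchange, followed by a local permutation, followed by another $I$-exchange.
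\end{proof}

\begin{theorem}\label{thm:reduction}
For every $\eta\in(0,1)$ there is a $c\in(0,\eta/2]$ with the following property. Consider an $(N,B,R)$-network with $B\le N^{1-\eta}$ and $R\le\log N$. There are a map $x\mapsto a(x)$ from initial strings to strings of $O(RN^{1-c/R^2})$ bits, and $O(N/B)$ constraints on pairs $(x,a)$, such that:
\begin{enumerate}
\item each constraint reads $O(BN^{\eta})$ bits, at positions that depend only on $N,B,R,\eta$;
\item all the constraints hold if and only if $a=a(x)$ and the network accepts $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $b=\lceil(\eta/5)\log N\rceil$ and $q=2^b$. Let $B'$ be the least multiple of $q$ that is at least $2B$, and let $M=2^k$ be the least power of two that is at least $2N/B'+1$. For large $N$ we have $k\ge b$, $MB'=O(N)$ and $M=O(N/B)$. Place $x$ in the first $N$ positions.

The blocks of any one stage can be packed greedily into the $M$ machines, because every machine that is used, except the last, receives more than $B'/2$ bits. So a stage is a permutation followed by a local step. By Lemma~\ref{lem:route}, the network becomes an exchange program of length $T\le 8Rk/b=O(R)$. Its sets $I_t$ depend only on $N,B,R,\eta$.

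Choose $\alpha\in(0,1/2)$ with binary entropy $\eta/5$. Apply Lemma~\ref{lem:rebuild} with $r=\lfloor\alpha b/(8R)\rfloor$ to obtain $a(x)$.

\medskip\noindent\textbf{The constraints.}
There is one constraint for each machine $u$. It requires, for every $t$, that the piece of $a$ for exchange $t$ and the group of $u$ equal $\Lambda$ applied to that group in $\widehat X^{t-1}$. If $u$ holds the output bit, it also requires this bit to be $1$ in $\widehat X^T$.

If $a=a(x)$ and the network accepts, all the constraints hold. Conversely, suppose that they all hold. If $a$ is correct on the first $t-1$ exchanges, then $\widehat X^{t-1}=X^{t-1}$, so the constraints force $a$ to be correct on exchange $t$. Hence $a=a(x)$ and $\widehat X^T=X^T$, and the network accepts.

\medskip\noindent\textbf{Analysis of costs.}
We have $(r+1)^2/b\ge\alpha^2b/(64R^2)$. The advice therefore has length $O(RN^{1-c/R^2})$ with $c=\alpha^2\eta/320$.

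Let $D(u)$ consist of the initial contents of machine $u$ and the $T$ pieces of $a$ for its groups. It has at most $B'(1+Tq)$ bits. Constraint $u$ reads only the strings $D(u+e)$ for $e$ in
\begin{equation}\label{eq:offsets}
 \Delta=\{e'+e'' : e' \text{ is supported on some } I_t,\ \ e'' \text{ has weight at most } Tr\}.
\end{equation}
Since $Tr\le\alpha k$, we have $|\Delta|\le Tq\,2^{\eta k/5}$. Using $B'\le3Bq$, the number of bits read is
\[
 O(T^2q^3N^{\eta/5}B)=O(BN^{4\eta/5}\log^2N)=O(BN^{\eta}). \qedhere
\]
\end{proof}

\section{An Online Scheme for Networks}\label{sec:scheme}

\subsection{Background: A Scheme for Local Constraints}

The following is a routine form of the sum-check schemes of~\cite{AW,CCMT}.

\begin{proposition}\label{prop:sumcheck}
Consider $J$ constraints, each reading $\ell$ fixed positions of a streamed bit string, and let $s\ge1$ be an integer. Suppose that $J,\ell,s$ and the length of the string are $N^{O(1)}$. The claim that all the constraints hold can be verified with perfect completeness, annotation $O(\ell\lceil J/s\rceil\log N)$ and space $O(s\ell\log N)$. While reading the string, $V$ keeps a linear sketch that depends on the positions read, but not on the predicates.
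\end{proposition}

\begin{proof}
Put $t=\lceil J/s\rceil$ and arrange the constraints in a $t\times s$ array, padding with constraints that always hold. Work over $\F_p$, where $p$ is a prime with $6\ell ts<p\le12\ell ts$.

For a column $j$ and $e\in[\ell]$, let $f_{j,e}(X)$ be the polynomial of degree less than $t$ whose value at $i\in[t]$ is the $e$th bit read by constraint $(i,j)$. Let $\Phi_j(X,Y_1,\dots,Y_\ell)$ have degree less than $t$ in $X$ and be multilinear in the $Y_e$, with $\Phi_j(i,\cdot)$ the indicator that constraint $(i,j)$ is violated. Then
\[
 g(X)=\sum_{j=1}^s\Phi_j\bigl(X,f_{j,1}(X),\dots,f_{j,\ell}(X)\bigr)
\]
has degree less than $2\ell t$, and $g(i)$ counts the violations in row $i$. Since $p>s$, all the constraints hold exactly when $g$ vanishes on $[t]$.

$V$ picks a random $\rho\in\F_p$ and maintains the $s\ell$ values $f_{j,e}(\rho)$, which are linear in the string. $P$ sends the claimed values of $g$ at $1,\dots,2\ell t$. $V$ checks that the first $t$ are zero, and interpolates the claimed polynomial at $\rho$ as the values arrive. She compares the result with $g(\rho)$, which she computes from her sketch. A wrong polynomial passes with probability at most $2\ell t/p<1/3$.
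\end{proof}

\subsection{The Scheme}

\begin{theorem}\label{thm:main}
For every $\varepsilon\in(0,1)$ there is a $c>0$ such that the following holds. If $F$ is certified by an $(N,B,R)$-network with hint length $h$ and $R\le\log N$, then $F$ has an online
\[
 \bigl(h+R\,N^{1-c/R^2},\; B\,N^{\varepsilon}\bigr)\text{-scheme}
\]
with perfect completeness. While reading the stream, $V$ keeps a linear sketch of its bits whose distribution depends only on $N,B,R,\varepsilon$.
\end{theorem}

\begin{proof}
If $B>N^{1-\varepsilon}$, then $V$ stores the input and the hint and runs the network. Otherwise apply Theorem~\ref{thm:reduction} with $\eta=\varepsilon/4$. After the stream, $P$ sends the hint and the advice. The parties use Proposition~\ref{prop:sumcheck} on the initial string followed by the advice, with
\[
 J=O(N/B),\qquad \ell=O(BN^{\eta}),\qquad s=\lceil N^{2\eta}\rceil .
\]
If the check passes, $V$ outputs the value claimed in the hint.

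An honest prover satisfies all the constraints. If the claimed value is wrong, the network rejects, so some constraint fails whatever advice is sent. The space used is $O(BN^{3\eta}\log N)=O(BN^{\varepsilon})$. The final message has length
\[
 O\bigl((N^{1-\eta}+BN^{\eta})\log N\bigr)=O(N^{1-\eta}\log N),
\]
which is within the stated bound because $c\le\eta/2$. The claim about the sketch follows from the corresponding claims in Theorem~\ref{thm:reduction} and Proposition~\ref{prop:sumcheck}.
\end{proof}

\subsection{Implications of the Scheme}

\paragraph{Parallel computations.}
Combining Theorem~\ref{thm:main} with the simulation in Section~\ref{sec:mpc} gives the following.

\begin{corollary}\label{cor:mpc}
For all constants $R$ and $\varepsilon>0$ there is a $\delta>0$ such that every deterministic $R$-round MPC computation with total memory $N$ and memory $S$ per machine has an online $(N^{1-\delta},SN^{\varepsilon})$-scheme. The computation may be chosen after the stream has ended, independently of the verifier's coins.
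\end{corollary}

The same costs hold for the online MA problem in which Alice has the data and Bob has the program. Since \textsc{index} on $N$ bits requires $c_ac_v=\Omega(N)$~\cite{CCMT}, a polynomial saving in annotation is impossible with space $N^{o(1)}$.

\paragraph{Sparse linear algebra and database queries.}
Any constant number of the operations in Lemma~\ref{lem:tools} can be combined with functions applied to individual records. This covers every fixed query built from selections, joins on keys, grouping with sums or minima, and sorting. It also covers the matrix problem posed in~\cite{CCGT}.

\begin{corollary}
For every $\varepsilon>0$ there is a $\delta>0$ such that the following holds. Let a stream of $m$ updates, each of $O(\log m)$ bits, define an integer matrix $A$ and vectors $x,y$, in any order and with deletions allowed. There is an online $(m^{1-\delta},m^{\varepsilon})$-scheme that decides whether $Ax=y$.
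\end{corollary}

\begin{proof}
Sum the updates to each entry. Look up $x_j$ for every entry $A_{ij}$ and multiply. Sum the products and the values $-y_i$ by row, and check that every sum is zero. This takes $O(1)$ stages on $O(m\log m)$ positions, so Theorem~\ref{thm:main} applies.
\end{proof}

The same proof handles a constant number of sparse products separated by arbitrary entrywise functions with $O(\log m)$-bit values. The prover never sends the intermediate vectors.

\paragraph{Depth-three circuits.}
Suppose that a Boolean function is computed by a network with $R=O(1)$ and $B\le N^{1-\gamma}$. Apply Theorem~\ref{thm:reduction} with $\eta=\gamma/2$, take an OR over all advice strings, and write each constraint as a CNF. The result is an OR--AND--OR circuit of size $2^{O(N^{1-\delta})}$ for some $\delta>0$.

\section{A Polynomial-Time Scheme}\label{sec:poly}

The verifier of Proposition~\ref{prop:sumcheck} evaluates a multilinear extension in $\ell$ variables. This may take exponential time even when the gates are simple. We now remove that cost.

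\begin{theorem}\label{thm:poly}
For every $\varepsilon>0$ there is a $\gamma>0$, and for every constant $R$ there is then a $\delta>0$, such that the following holds. Suppose that $F$ is certified, with hint length $h$, by an $R$-stage network on $N$ positions whose gates are given by circuits of size at most $N^{\gamma}$. Then $F$ has an online $(h+N^{1-\delta},N^{\varepsilon})$-scheme with perfect completeness in which $V$ runs in polynomial time. So does $P$, given an accepted hint. The read-only program of $V$ is computable from the network in polynomial time.
\end{theorem}

\subsection{An Overview of the Scheme}

Each constraint from Theorem~\ref{thm:reduction} now has a small circuit. By storing a few bits of the stream, $V$ can compute the gate values of any one of these circuits that she selects in advance. To check all the circuits at once, she needs a few entries of a locally testable encoding of all their gate values, as in~\cite{BFLS,WX}. That encoding is computed by a short exchange program, so Lemma~\ref{lem:rebuild} lets her reconstruct its entries from short advice. She does not check this second advice directly. Whatever the prover sends defines some table, and she tests that table.

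We use the following consequence of Viderman's theorem on tensor codes~\cite{Vid}, which builds on~\cite{BS}. For every $d\ge3$ there is a $\kappa_d>0$ with this property. Let $C$ be a linear code of relative distance at least $3/4$ over any finite field, and let a word have relative distance $\rho$ from $C^{\otimes d}$. Then its restriction to a random axis-parallel plane lies outside $C^{\otimes2}$ with probability at least $\kappa_d\rho$.

\subsection{Details of the Scheme}

Let $M=2^k$. Consider tables $Z\colon\F_2^k\to\F_2^w$, with the $w$ coordinates divided into two parts, so that $Z=(X,Y)$. Fix a set $\Delta\subseteq\F_2^k$ of size at most $w$ that contains $0$. Fix also a list $Q$ of at most $w$ polynomials over $\F_2$ of degree at most two. Call $Z$ \emph{valid} if
\[
 Q\bigl((Z(u+e))_{e\in\Delta}\bigr)=0\qquad\text{for every }u\in\F_2^k .
\]

\begin{lemma}\label{lem:test}
For every $\varepsilon>0$ there is a $\beta>0$ such that, whenever $w\le M^{\beta}$, there is a polynomial-time randomized test of a table $Z=(X,Y)$ and a proof $\pi$ of $O(M^{1-\beta})$ bits with the following properties.
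\begin{enumerate}
\item From its coins alone, the test selects $O(M^{\varepsilon})$ bits of $Z$ and $\pi$, and $O(M^{\varepsilon})$ linear functions of $X$ over $\F_2$. It decides from their values and uses space $O(M^{\varepsilon})$.
\item If $Z$ is valid, a proof computable from $Z$ in polynomial time is always accepted.
\item If no table $(X,Y')$ is valid, every proof is rejected with probability at least $2/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d\ge3$ be a constant chosen below. We may assume that $d$ divides $k$, by adding fewer than $d$ coordinates to $u$ on which the table does not depend. A valid table on the larger domain restricts to a valid table on the original one.

Let $\F$ be the field of size $q=8\cdot2^{k/d}$, and let $H\subset\F$ be an $\F_2$-subspace of size $q/8$. Identify $\F_2^k$ with $H^d$. We will have $\beta\le1/(3d)$, so $w\le q^{1/3}$. Add to $Q$ the $w$ equations $\xi^2=\xi$, one for each coordinate $\xi$ of $Z(u)$.

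\medskip\noindent\textbf{The encoding.}
For a table on $\F^d$, let $P_j$ replace its values on each line in direction $j$ by the polynomial of degree less than $q/8$ that agrees with them on $H$. Extend $Z$ by zeros and define
\[
 \widetilde Z=P_d\cdots P_1Z,\qquad
 G_0(z)=Q\bigl((\widetilde Z(z+e))_{e\in\Delta}\bigr),\qquad
 G_j=P_jG_{j-1}\quad(1\le j\le d).
\]
The table $\widetilde Z$ has degree less than $q/8$ in each variable, and each $G_j$ has degree less than $q/4$ in each variable. The table $G_d$ is the low-degree extension of the restriction of $G_0$ to $H^d$. Hence $Z$ is valid exactly when $G_d=0$. Viewing vectors over $\F$ as elements of an extension field, these tables are words of tensor powers of Reed--Solomon codes. The tensor codes have relative distance at least $(3/4)^d$.

\medskip\noindent\textbf{The proof string.}
Let each line in direction $1$ be a machine. Then $P_1$ is a local step, and each other $P_j$ is a local step between two exchanges. So one exchange program of length at most $2d$ computes $\widetilde Z$ from $Z$. A second one, started on $G_0$, passes through $G_1,\dots,G_d$.

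Apply Lemma~\ref{lem:rebuild} to both programs with $r=\lfloor\theta\log q\rfloor$. Choose $\theta=\theta(d)\in(0,1)$ so that a Hamming ball of radius $2dr$ in $\bits^{(d-1)\log q}$ has at most $q$ points. The proof $\pi$ consists of the two advice strings. Its length is $O(Mwq^{-\theta^2}\log q)$, which is $O(M^{1-\beta})$ for $\beta=\theta^2/(3d)$.

Any pair $(Z,\pi)$, honest or not, defines tables as follows. Reconstruct $\widehat Z$ using the first advice string. Define $\widehat G_0$ from $\widehat Z$ by the formula for $G_0$. Then reconstruct $\widehat G_1,\dots,\widehat G_d$ from $\widehat G_0$ using the second advice string. Each reconstructed entry uses at most $q^2$ entries of the starting table and $2dq$ advice pieces. So every entry of every table is computable from $O_d(q^{C})$ fixed bits of $(Z,\pi)$, in time $O_d(q^C)$, for an absolute constant $C$.

\medskip\noindent\textbf{The test.}
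Repeat each of the following checks $q^4$ times.
\begin{enumerate}
\item[(a)] On a random axis-parallel plane, each of $\widehat Z,\widehat G_1,\dots,\widehat G_d$ obeys its degree bound.
\item[(b)] For each $j$, the tables $\widehat G_j$ and $P_j\widehat G_{j-1}$ agree on a random line in direction $j$.
\item[(c)] At a random point, $\widehat G_d$ is zero and the $X$ part of $\widehat Z$ equals the low-degree extension of $X$.
\end{enumerate}
The last value is $\F_2$-linear in $X$. All costs are $O_d(q^{C'})$ for an absolute constant $C'$. This is $O(M^{\varepsilon})$ once $d\ge C'/\varepsilon$. A valid table with its honest proof passes every check.

\medskip\noindent\textbf{Soundness.}
If a table tested in (a) has relative distance more than $q^{-3}$ from its code, then (a) rejects with probability $1-o(1)$. Otherwise, let $Z^*,G_1^*,\dots,G_d^*$ be the nearest codewords. Define $G_0^*$ from $Z^*$ by the formula for $G_0$. It is a codeword within distance $wq^{-3}\le q^{-2}$ of $\widehat G_0$. A random axis-parallel line therefore avoids all disagreements between the reconstructed tables and these codewords with probability $1-O(1/q)$.

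Suppose that $G_j^*\ne P_jG_{j-1}^*$ for some $j$. Both sides are codewords, so they differ on at least a $(3/4)^d$ fraction of the lines in direction $j$. Each trial of (b) then rejects with constant probability. Likewise, each trial of (c) rejects with constant probability unless $G_d^*=0$ and the $X$ part of $Z^*$ extends $X$.

In the remaining case $G_0^*$ vanishes on $H^d$, since each $P_j$ preserves the values there. The restriction of $Z^*$ to $H^d$ is then a valid table of the form $(X,Y')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Apply Theorem~\ref{thm:reduction} with $B=\lfloor N^{\gamma}\rfloor$ and $\eta=\gamma$. The routing and the rank factorization take polynomial time. For small $\gamma$, the number of machines satisfies $\sqrt N\le M=O(N)$. Constraint $u$ reads the strings $D(u+e)$ for $e$ in the set $\Delta$ of~\eqref{eq:offsets}. Following the reconstruction step by step gives it a circuit of size $N^{O(\gamma)}$, with an absolute constant in the exponent.

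Let $X(u)$ consist of $D(u)$ and a description of this circuit. Let $Y(u)$ list the gate values of a fixed universal circuit that evaluates constraint $u$ from $(X(u+e))_{e\in\Delta}$. Let $Q$ state that each gate is computed correctly and that the output is $1$. Then $w=N^{O(\gamma)}$, and some $(X,Y')$ is valid exactly when all the constraints hold.

Use Lemma~\ref{lem:test} with $\varepsilon/2$. Choose $\gamma$ so small that $w\le M^{\beta}$ and $w^2\le N^{\varepsilon/4}$. Before the stream, $V$ tosses the coins of the test. After the stream, $P$ sends the hint, the advice and $\pi$. Every bit of $X$ is a constant or a copy of a bit that $V$ reads, so she can maintain the selected linear functions. She also stores the selected bits of $X$ and $\pi$ as they pass. For each selected bit of $Y$, she stores the at most $w^2$ bits of $X$ that determine it. Finally she runs the test, and outputs the claimed value if it accepts.

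The space is $O(N^{\varepsilon})$, and the annotation has $h+O(N^{1-c/R^2}+M^{1-\beta})$ bits. Completeness and soundness follow from Theorem~\ref{thm:reduction} and Lemma~\ref{lem:test}.
\end{proof}

\section{Graph Problems}\label{sec:graphs}

We now count connected components, which decides connectivity. It also decides bipartiteness, because a graph is bipartite exactly when its bipartite double cover has twice as many components. The prover must establish the answer whether it is yes or no. Table~\ref{tab:conn} compares our streaming result with earlier schemes.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l}
Annotation & Space & Condition & Source\\ \hline
$\widetilde O(c_a)$ & $\widetilde O(c_v)$ & $c_a\ge n$, $c_ac_v\ge n^2$ & \cite{CCMT}\\
$\widetilde O(n+m/\sqrt{c_v})$ & $\widetilde O(c_v)$ & certifies connected graphs only & \cite{CCGT}\\
$m/2^{\Omega((\log m)^{1/3})}$ & $O(m^{\varepsilon})$ & $m\ge n$ & Theorem~\ref{thm:conn}
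\end{tabular}
\caption{Online schemes for connectivity on a stream of $m$ edge insertions over $n$ vertices. When $m=O(n)$, only the last has total cost $o(n)$.}
\label{tab:conn}
\end{table}

Call a labeling of the vertices \emph{sound} if each class of equally labeled vertices lies within one component. A class is \emph{live} if some edge leaves it.

\begin{lemma}\label{lem:finish}
Given $m\ge n$ edges and a sound labeling with at most $p$ live classes, the number of components can be certified by $O(1)$ operations from Lemma~\ref{lem:tools}, using $O((p+1)\log n)$ hint bits. For every sound labeling, no wrong count is accepted.
\end{lemma}

\begin{proof}
A class that is not live is a whole component. The other components correspond to the components of the graph on the live classes. The hint gives a rooted spanning forest of that graph, by listing the parent, root and depth of every live class. The network checks that:
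\begin{enumerate}
\item the list contains each live class once, and nothing else;
\item each root is listed as its own root;
\item every other listed class is adjacent to its parent, which has the same root and a smaller depth;
\item adjacent classes have the same root.
\end{enumerate}
If these checks pass, the components of the graph on the live classes correspond to the roots. The network adds the number of roots to the number of classes that are not live, and compares the sum with the claim.
\end{proof}

\begin{theorem}\label{thm:conn}
Fix $\varepsilon>0$. For a graph on $n$ vertices given by $m\ge n$ edge insertions and deletions, the number of components, connectivity and bipartiteness have online
\[
 \bigl(m/2^{\Omega((\log m)^{1/3})},\; m^{\varepsilon}\bigr)\text{-schemes}
\]
with perfect completeness.
\end{theorem}

\begin{proof}
First sum the updates to obtain the edge list, and label every vertex by itself. Then run $t=\lceil(\log m)^{1/3}\rceil$ rounds of random-mate contraction~\cite{Rei}. For each round, the hint specifies a function $\varphi\colon[n]\to\bits$ from a pairwise independent family, using $O(\log n)$ bits. Every class whose label has $\varphi=0$, and which is adjacent to a class whose label has $\varphi=1$, adopts the least such label.

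The labeling stays sound for every choice of $\varphi$. For random $\varphi$, each live class loses its label with probability at least $1/4$. So some sequence of choices leaves at most $(3/4)^tn$ live classes. Finish with Lemma~\ref{lem:finish}.

Each round takes $O(1)$ operations from Lemma~\ref{lem:tools}, and the work space can be reused. We obtain an $(O(m\log m),m^{\varepsilon/2},O(t))$-network. Theorem~\ref{thm:main}, applied with $\varepsilon/3$, gives space $O(m^{\varepsilon})$ and annotation
\[
 O\Bigl((3/4)^t\,n\log n+t\log n+t\,m^{1-\Omega(1/t^2)}\log m\Bigr)=m/2^{\Omega((\log m)^{1/3})}. \qedhere
\]
\end{proof}

Thaler's bound $(c_a+n)c_v=\Omega(n^2)$ for connectivity under XOR updates~\cite{Tha} concerns streams with up to $\Theta(n^2)$ updates, so it is consistent with this theorem.

\paragraph{Two-way communication.}
Suppose now that Alice and Bob each hold a set of edges on $[n]$. The nondeterministic communication complexity of connectivity of the union is $\Theta(n\log n)$~\cite{Zha}. In an MA protocol the players can explore the graph together, and this replaces the rounds of contraction.

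\begin{theorem}\label{thm:ma}
For every $\varepsilon\in(0,1)$ there is a $\delta>0$ such that the number of components, connectivity and bipartiteness have MA protocols in which Merlin sends $O(n^{1-\delta})$ bits and the players exchange $O(n^{\varepsilon})$ bits.
\end{theorem}

\begin{proof}
The players can form the double covers of their own graphs, so it suffices to count components. Each player replaces every component of their own graph by a path. The union keeps its components and now has maximum degree at most four. Finding the neighbors of a vertex costs $O(\log n)$ bits of communication.

Let $s=\lceil n^{\varepsilon/4}\rceil$. For each vertex in a component of size at least $s$, consider the first $s$ vertices visited by a fixed breadth-first search from it. Random sampling shows that some $O((n/s)\log n)$ vertices of these components meet all these sets. Merlin lists such vertices as \emph{landmarks}. In each smaller component, the least vertex is also a landmark, though it is not listed.

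Define a table $y$ with three entries for each vertex $v$. The first is its distance to the nearest landmark. The second is its parent, which is the least neighbor with smaller distance, if there is one. The third is its label, which is the landmark reached by following parents. A distance takes at most $s$ neighbor queries to find, and a chain of parents has length less than $s$. The players can therefore compute any entry of $y$ with $O(s^2\log n)$ bits. If Merlin is dishonest, they stop at these limits and use a default value. In every case, $y$ is determined by the inputs and Merlin's message.

Consider a network that receives the two edge lists, the table $y$, and a hint. It checks that every vertex either is its own label, or has as its parent a neighbor with the same label and smaller distance. This implies that the labeling is sound. The network then applies Lemma~\ref{lem:finish}. It has $O(n\log n)$ positions and $O(1)$ stages, with gates of circuit size $n^{\gamma}$ for any fixed $\gamma>0$. It accepts no wrong count, whatever table is supplied as $y$. For honest Merlin, only listed landmarks label live classes, so the hint has $O((n/s)\log^2n)$ bits.

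Run the construction in the proof of Theorem~\ref{thm:poly} with parameter $\varepsilon/4$, but place the bits of $y$ in the $Y$ part of the table instead of the $X$ part. Each bit of $y$ is stored once, at the machine that initially holds it. Merlin sends the landmarks, the hint, the advice and $\pi$, which total $O(n^{1-\delta})$ bits. If his count is wrong, no choice of $y$ satisfies all the constraints. So no $(X,Y')$ is valid, and Lemma~\ref{lem:test} gives soundness. If he is honest, the table is valid and the test accepts.

The players evaluate each linear function of $X$ by adding their contributions. The selected bits of the table depend on $O((n\log n)^{\varepsilon/4})$ bits of $y$ and of the edge lists, and each of these costs $O(s^2\log n)$ bits to obtain. The total communication is $O(n^{\varepsilon})$.
\end{proof}

\section{Conclusion}

A single sketch and a single message, both polynomially smaller than the data, suffice to verify any constant-round parallel computation with near-linear total memory and polynomially smaller machines. In particular, no function computed in this way has linear online MA complexity.

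The results are asymptotic. Our proof gives $c=\Omega(\varepsilon^3/\log^2(2/\varepsilon))$ in Theorem~\ref{thm:main}, with a small constant, and the costs depend on the number of stream updates rather than on the final sparsity. We prove no new lower bounds, and we do not break the square-root barrier for explicit functions discussed in~\cite{CCGT,GS}.

Three questions seem natural. Can the exponent $c/R^2$ be improved to $c/R$? Does connectivity of sparse graphs have a streaming scheme of cost $n^{1-\Omega(1)}$, matching Theorem~\ref{thm:ma}? Can the absence of a perfect matching in a sparse graph be verified at cost $o(n)$?

\end{document}
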